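\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{example}[thr]{Example}
\newtheorem{question}[thr]{Question}

\theoremstyle{remark}
\newtheorem{remr}[thr]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}

\begin{document}

\title{The average kissing number of balls with generic radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Counting degrees of freedom suggests that, in a packing of balls in $\R^d$ with algebraically independent radii, an average ball touches at most $2d$ others. We show that the true maximum is $2^{\Theta(d)}$, and that its exponential growth rate is the same as for unrestricted radii. Namely, any packing in $\R^d$ with average degree $k\geqslant5$ gives rise to a packing in $\R^{d+4}$ with generic radii and average degree $\Omega(k/\sqrt{d})$. We also construct a graph of exponentially large minimum degree which is a contact graph in $\R^d$ for every choice of radii between $1$ and $1.01$.
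\end{abstract}

\maketitle

A \textit{packing} is a finite family of closed balls in $\R^d$ with disjoint interiors. Its \textit{contact graph} has the balls as vertices and the touching pairs as edges. The supremum $k_d$ of the average degrees of these graphs is called the \textit{average kissing number} of $\R^d$. It was introduced by Kuperberg and Schramm~\cite{KS}, and upper bounds on it were obtained in~\cite{DKO, Gla}. A recent paper~\cite{BG} shows that $k_8=240$ and $k_{24}=196560$. In general, $k_d$ is at most twice the usual kissing number, so the bound of Kabatiansky and Levenshtein~\cite{KL} gives $k_d\leqslant 2^{(0.401+o(1))d}$. The codes of Ashikhmin, Barg, and Vl\u{a}du\c{t}~\cite{ABV} show that exponential growth does occur.

The packings behind the lower bounds on $k_d$ have very special radii, and one may expect that most of their contacts are lost when the radii are perturbed. We say that a packing is \textit{generic} if its radii are algebraically independent over $\Q$. Once the radii of $n\geqslant d$ balls are fixed, their centers have $dn-\binom{d+1}{2}$ degrees of freedom up to isometry, and every contact imposes one equation. This argument, known as the \textit{Maxwell count}, predicts that the average degree of a generic packing is less than $2d$. It is the basis of the isostatic condition in the physics of granular matter (see~\cite{Mou, OSLN}). Connelly, Gortler, and Theran proved that the prediction is correct in the plane.

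\begin{thr}[see~\cite{CGT}]\label{thrcgt}
A generic packing of $n\geqslant2$ disks in $\R^2$ has at most $2n-3$ contacts.
\end{thr}

A similar result holds for jammed packings of disks in a generic flat torus~\cite{CGSY}. Both proofs depend on planarity. Ozkan et al.~\cite{Ozk} conjectured that the Maxwell count is valid in $\R^3$. Dewar~\cite{Dew}, who asked how many contacts a packing with random radii can have, confirmed this when two touching balls touch all the others. Our subject is the same question in high dimensions.

\begin{question}\label{quemain}
Let $\gamma_d$ be the supremum of the average degrees of generic packings in $\R^d$. How does $\gamma_d$ grow with $d$? Is it linear, as the Maxwell count predicts, or at least exponentially smaller than $k_d$?
\end{question}

We are not aware of any superlinear lower bound on $\gamma_d$ in the literature, nor of any upper bound for large $d$ other than $\gamma_d\leqslant k_d$. Our main result says that this trivial upper bound is sharp up to a factor of order $\sqrt{d}$ and a bounded shift of the dimension.

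\begin{thr}\label{thrmain}
For all $d\geqslant 8$, we have
$$\frac{k_d-4}{6000\sqrt{d}}\,\leqslant\,\gamma_{d+4}\,\leqslant\, k_{d+4}.$$
In particular, the sequences $(\gamma_d)^{1/d}$ and $(k_d)^{1/d}$ have the same lower limit and the same upper limit.
\end{thr}

The packings in Theorem~\ref{thrmain} exist for radii in some open set, which may be very small. Our second result provides exponentially many contacts for radii that are prescribed in advance, with a tolerance independent of the dimension.

\begin{thr}\label{threxp}
For every sufficiently large $d$, there is a graph $G$ of minimum degree at least $2^{d/600}$ with the following property. For any numbers $r_v\in[1,1.01]$ assigned to the vertices of $G$, there is a packing in $\R^d$ with radii $r_v$ and contact graph $G$. Therefore,
$$2^{d/600}\leqslant\gamma_d\leqslant 2^{(0.401+o(1))d}.$$
\end{thr}

\begin{cor}\label{corrand}
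Let $d$ be sufficiently large, and let $r_1,r_2,\ldots$ be independent samples from any probability distribution on $(0,\infty)$. Almost surely, the balls of radii $r_1,\ldots,r_n$ can be packed in $\R^d$ so that all but $o(n)$ of them touch at least $2^{d/600}$ others.
\end{cor}

Thus both possibilities suggested in Question~\ref{quemain} are ruled out. The numerical value of the growth rate is not known for $k_d$, and we do not determine it. Also, our method uses up at least three dimensions, so it gives no information about $\R^3$. Since all the contact graphs that we construct are bipartite, we do not know the answer to the following.

\begin{question}
Is the chromatic number of the contact graph of a generic packing in $\R^d$ bounded by a polynomial in $d$?
\end{question}


\section{Preliminaries. Balls between two hyperplanes}

The packings that we build lie in a horizontal slab of height one. Some of the balls stand on its floor, and the others hang from its ceiling. The advantage of this position is that the equation of a contact between the two layers is \textit{linear} in the radii. The following definition records the horizontal coordinates and the radii of such a packing.

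\begin{defn}\label{defpat}
A \textit{pattern} in $\R^m$ consists of disjoint non-empty finite sets $A$, $B$ together with points $y_v\in\R^m$ and numbers $\rho_v>0$, where $v\in A\cup B$, such that

\noindent (1) $|y_a-y_b|^2\geqslant 2\rho_a+2\rho_b-1$ for all $a\in A$ and $b\in B$;

\noindent (2) $|y_u-y_v|^2>4\rho_u\rho_v$ if $u\neq v$ are both in $A$ or both in $B$.

\noindent The \textit{graph} of the pattern has $A\cup B$ as its vertex set, and its edges are the pairs $ab$ for which (1) is an equality.
\end{defn}

We are going to give each layer one more coordinate of its own, along which a ball can move to compensate for a change of its radius. The use of orthogonal directions for the two classes is the idea of the Lenz construction for unit distances (see~\cite{BMP}), and the centers below move along pairs of focal parabolas, as in the classical description of Dupin cyclides. Congruent balls touching both sides of a slab were used to study contact graphs by Kirkpatrick and Rote (see~\cite{Dew, HK}).

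\begin{lem}\label{lemlift}
Consider a pattern in $\R^m$ with graph $G$. Let $r_v\geqslant\rho_v$ be numbers such that $|y_u-y_v|^2>4r_ur_v$ whenever $u\neq v$ are both in $A$ or both in $B$. Then there is a packing in $\R^{m+3}$ with radii $r_v$ and contact graph $G$.
\end{lem}

\begin{proof}
For $a\in A$ and $b\in B$, we define the centers as
$$c_a=\left(y_a,\ \sqrt{2r_a-2\rho_a},\ 0,\ r_a\right),\qquad c_b=\left(y_b,\ 0,\ \sqrt{2r_b-2\rho_b},\ 1-r_b\right).$$
Since $(1-r_a-r_b)^2-(r_a+r_b)^2=1-2r_a-2r_b$, we get
\begin{equation}\label{eqlift}
|c_a-c_b|^2-(r_a+r_b)^2=|y_a-y_b|^2-2\rho_a-2\rho_b+1.
\end{equation}
The right-hand side does not depend on $r_a$ and $r_b$. It is nonnegative, and it vanishes exactly on the edges of $G$. If $u\neq v$ are both in $A$ or both in $B$, then the last coordinates of $c_u$ and $c_v$ differ by $|r_u-r_v|$, so
$$|c_u-c_v|^2-(r_u+r_v)^2\geqslant|y_u-y_v|^2-4r_ur_v>0,$$
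and the corresponding balls are disjoint.
\end{proof}

\begin{cor}\label{corgen}
The graph of any pattern in $\R^m$ is the contact graph of a generic packing in $\R^{m+3}$.
\end{cor}

\begin{proof}
The inequalities in item (2) of Definition~\ref{defpat} are strict, so there is an $\varepsilon>0$ such that Lemma~\ref{lemlift} applies whenever $r_v\in[\rho_v,\rho_v+\varepsilon]$ for all $v$. Almost every point of this box has algebraically independent coordinates.
\end{proof}

\begin{example}
The non-zero vectors of the lattice $E_7$ have squared length at least $2$. The non-trivial coset of $E_7$ in its dual lattice has $56$ shortest vectors, whose squared length is $3/2$ (see~\cite{CS}). Let $A$ and $B$ be the parts of the lattice and of this coset that lie in a large ball. Scaling them by $\sqrt{2/3}$ and setting $\rho_v=1/2$, we get a pattern in which all the vertices away from the boundary have degree $56$. Hence $\gamma_{10}\geqslant56$, while the Maxwell count gives $20$.
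\end{example}


\section{Reducing arbitrary packings to patterns}

Now we extract a pattern with many edges from an arbitrary packing. We first pass to balls of approximately two sizes, and then we keep those that lie close to a suitable hyperplane. Finally, we push the two sides of the hyperplane towards each other, which creates the slack required by item~(2) of Definition~\ref{defpat}.

Throughout this section, we fix $d\geqslant8$ and write
$$\eta=\frac{1}{8\sqrt{d}},$$
so $\eta<0.045$. We consider a packing of $n$ balls in $\R^d$ with centers $x_v$, radii $r_v$, and average degree $k>4$. If $U$, $W$ are sets of balls, then $e(U,W)$ is the number of ordered pairs in $U\times W$ that are in contact.

\begin{lem}\label{lemsizes}
After a scaling of the packing, there are non-empty sets $U$, $W$ of balls (possibly equal) and numbers $\alpha,\beta>1/9$ with $\alpha+\beta=1$ such that

\noindent (1) $r_u\in[\alpha,(1+\eta)\alpha]$ for $u\in U$, and $r_u\in[\beta,(1+\eta)\beta]$ for $u\in W$;

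\noindent (2) $e(U,W)\geqslant\dfrac{k-4}{68\sqrt{d}}\,(|U|+|W|)$.
\end{lem}

\begin{proof}
We call a contact \textit{balanced} if the larger of the two radii is less than seven times the smaller one. A ball of radius $r$ cannot touch three balls of radii at least $7r$. Indeed, shrinking them towards the points of contact, we would get three non-overlapping balls of radius $7r$ with centers on a sphere of radius $8r$. However, two of any three points on this sphere are at a distance of at most $8\sqrt{3}\,r<14r$. Therefore, there are at least $kn/2-2n$ balanced contacts.

For an integer $i$, let $V_i$ be the set of balls with radii in $[(1+\eta)^i,(1+\eta)^{i+1})$, and let $e_{ij}$ be the number of pairs in $V_i\times V_j$ that form a balanced contact. We have $\sum e_{ij}\geqslant(k-4)n$. If $e_{ij}>0$, then $(1+\eta)^{|i-j|-1}<7$. Since $\ln(1+\eta)>0.975\eta$ and $\ln7<1.95$, this implies
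\begin{equation}\label{eqij}
|i-j|<1+2/\eta=1+16\sqrt{d}.
\end{equation}
For every $i$, at most $32\sqrt{d}+3\leqslant34\sqrt{d}$ values of $j$ satisfy~\eqref{eqij}. So the sum of $|V_i|+|V_j|$ over all the ordered pairs satisfying~\eqref{eqij} is at most $68\sqrt{d}\,n$, and one of these pairs has
$$e_{ij}\geqslant\frac{k-4}{68\sqrt{d}}\,(|V_i|+|V_j|)>0.$$
We take $U=V_i$, $W=V_j$ and scale the packing so that the lengths $(1+\eta)^i$, $(1+\eta)^j$ turn into numbers $\alpha$, $\beta$ with sum one. There is a balanced contact between $U$ and $W$, so $\beta<7(1+\eta)\alpha<8\alpha$ and, similarly, $\alpha<8\beta$. This gives $\alpha,\beta>1/9$.
\end{proof}

\begin{lem}\label{lemslab}
Let $U$, $W$ be as in Lemma~\ref{lemsizes}. There are a unit vector $w\in\R^d$ and a number $\theta$ such that the sets
$$A=\{a\in U:\ \eta<\theta-\langle w,x_a\rangle\leqslant26\eta\},\qquad B=\{b\in W:\ \eta<\langle w,x_b\rangle-\theta\leqslant26\eta\}$$
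are non-empty and satisfy
$$\frac{e(A,B)}{|A|+|B|}\geqslant\frac{1}{175}\cdot\frac{e(U,W)}{|U|+|W|}.$$
\end{lem}

\begin{proof}
We choose $w$ uniformly at random from $\{\pm1/\sqrt{d}\}^d$. For a fixed unit vector $z$, the variable $Z=\sqrt{d}\,\langle w,z\rangle$ is symmetric and has $\mathbb{E}Z^2=1$ and $\mathbb{E}Z^4\leqslant3$. The Paley--Zygmund inequality applied to $Z^2$ shows that $|Z|\geqslant1/2$ with probability at least $3/16$. Markov's inequality applied to $Z^4$ shows that $|Z|>3$ with probability at most $1/27$. So the probability that $1/2\leqslant Z\leqslant3$ is at least $(3/16-1/27)/2>1/14$.

If $a\in U$ touches $b\in W$, then $|x_b-x_a|=r_a+r_b\in[1,1+\eta]$. Taking $z$ in the direction of $x_b-x_a$, we see that the condition
\begin{equation}\label{eqgood}
4\eta\leqslant\langle w,x_b-x_a\rangle\leqslant27\eta
\end{equation}
holds with probability at least $1/14$. We fix a vector $w$ for which at least $e(U,W)/14$ touching pairs $(a,b)\in U\times W$ satisfy~\eqref{eqgood}.

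Now we let $\theta$ run over $\R$. A pair as in~\eqref{eqgood} belongs to $A\times B$ whenever $\langle w,x_a\rangle+\eta<\theta<\langle w,x_b\rangle-\eta$, and this interval has length at least $2\eta$. Every element of $U$ belongs to $A$ for an interval of length $25\eta$, and the same is true of $W$ and $B$. Hence
$$\int e(A,B)\,d\theta\geqslant\frac{\eta\, e(U,W)}{7},\qquad\int(|A|+|B|)\,d\theta=25\eta\,(|U|+|W|),$$
and the desired inequality holds for some $\theta$ with $|A|+|B|>0$. It implies $e(A,B)>0$, so both $A$ and $B$ are non-empty.
\end{proof}

\begin{lem}\label{lempush}
Let $A$, $B$ be as in Lemma~\ref{lemslab}. There is a pattern in $\R^{d+1}$ on the sets $A$, $B$ whose edges are exactly the contacts between $A$ and $B$.
\end{lem}

\begin{proof}
The sets $A$, $B$ are disjoint because their centers lie on different sides of the hyperplane $\langle w,x\rangle=\theta$. Let $\tau_v\in(\eta,26\eta]$ be the distance from $x_v$ to this hyperplane. For $a\in A$ and $b\in B$, we write $\delta_a=r_a-\alpha$ and $\delta_b=r_b-\beta$; these numbers lie in $[0,\eta]$. We set
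$$y_a=(x_a+\eta w,\ \delta_a),\qquad y_b=(x_b-\eta w,\ \delta_b),\qquad\rho_v=r_v+\delta_v^2+\eta^2-2\eta\tau_v.$$
Since $\delta_v\leqslant\eta<\tau_v$, we have $\rho_v<r_v$. Also, $\rho_v>1/9-51\eta^2\geqslant1/9-51/512>0$. If $u\neq v$ are both in $A$ or both in $B$, then
$$|y_u-y_v|^2\geqslant|x_u-x_v|^2\geqslant(r_u+r_v)^2\geqslant4r_ur_v>4\rho_u\rho_v,$$
which is item (2) of Definition~\ref{defpat}.

Now let $a\in A$ and $b\in B$. The equality $\langle w,x_b-x_a\rangle=\tau_a+\tau_b$ gives
$$|y_a-y_b|^2=|x_a-x_b|^2-4\eta(\tau_a+\tau_b)+4\eta^2+(\delta_a-\delta_b)^2.$$
Since $r_a+r_b-1=\delta_a+\delta_b$, we have $2r_a+2r_b-1=(r_a+r_b)^2-(\delta_a+\delta_b)^2$, and therefore
$$2\rho_a+2\rho_b-1=(r_a+r_b)^2-4\eta(\tau_a+\tau_b)+4\eta^2+(\delta_a-\delta_b)^2.$$
Subtracting, we obtain
$$|y_a-y_b|^2-(2\rho_a+2\rho_b-1)=|x_a-x_b|^2-(r_a+r_b)^2.$$
This proves item (1) and shows that it is an equality if and only if $a$ touches $b$.
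\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrmain}.]
The upper bound holds by definition. Given a packing in $\R^d$ with average degree $k>4$, we apply Lemmas~\ref{lemsizes}, \ref{lemslab}, \ref{lempush} and get a pattern in $\R^{d+1}$ whose graph has average degree
$$\frac{2e(A,B)}{|A|+|B|}\geqslant\frac{2(k-4)}{175\cdot68\sqrt{d}}>\frac{k-4}{6000\sqrt{d}}.$$
By Corollary~\ref{corgen}, this is the contact graph of a generic packing in $\R^{d+4}$. Letting $k$ tend to $k_d$, we get the lower bound. The statement about the limits follows because $k_d\geqslant k_2=6$, and so $k_d-4\geqslant k_d/3$.
\end{proof}

\begin{remr}
If the initial balls are congruent, then we can skip Lemma~\ref{lemsizes} and let both $U$ and $W$ consist of all the balls, with $\alpha=\beta=1/2$. The numbers $\delta_v$ vanish in this case, so the pattern lies in $\R^d$, and we get a generic packing in $\R^{d+3}$ with average degree at least $k/175$.
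\end{remr}


\section{Constructing a pattern from an algebraic curve}

To prove Theorem~\ref{threxp}, we need a pattern of large degree in which item (2) of Definition~\ref{defpat} holds with a constant margin. Alon~\cite{Alon} used codes with many words of minimum weight to construct packings of large degree, and the counting of divisor classes below is taken from~\cite{ABV}. We get the margin by passing to two cosets of a subcode, a device used by Karthik and Manurangsi~\cite{KM} in their work on the closest pair problem.

By a \textit{curve} we mean a smooth projective geometrically irreducible curve. We use two standard facts.

\noindent (F1) If $p$, $\lambda$ are distinct primes, then the reduction of the modular curve $X_0(\lambda)$ modulo $p$ is a curve of genus at most $(\lambda+1)/12$ with at least $(p-1)(\lambda+1)/12$ points over $\F_{p^2}$ (see~\cite{Iha, TV, TVZ}).

\noindent (F2) A curve of genus $g$ over $\F_q$ has at most $(1+\sqrt{q})^{2g}$ divisor classes of any given degree. This follows from the Hasse--Weil theorem (see~\cite{TV}).

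\begin{lem}\label{lemcode}
For every sufficiently large integer $s$, there is a pattern in $\R^{240s}$ with $\rho_v=1/2$ for all $v$ such that

\noindent (1) $|y_u-y_v|^2\geqslant50/49$ if $u\neq v$ are both in $A$ or both in $B$;

\noindent (2) every vertex of its graph has degree at least $2^{0.401s}$.
\end{lem}

\begin{proof}
We put $\ell=\lceil s/49\rceil$ and apply (F1) with $p=11$ and with the least prime $\lambda$ satisfying $10(\lambda+1)/12\geqslant2s+\ell$. The ratio of consecutive primes tends to one, and $(2+1/49)/10<0.203$. So, for large $s$, we get a curve $X$ over $\F_{121}$ which has genus $g\leqslant0.203s$ and distinct rational points $P_1,\ldots,P_{2s},Q_1,\ldots,Q_\ell$.

For an $s$-element set $S\subset\{1,\ldots,2s\}$, we write $D_S=\sum_{i\in S}P_i$. According to (F2), at least $\binom{2s}{s}12^{-2g}$ of these divisors belong to one class. By the approximation theorem, this class contains a divisor $D$ whose support avoids all the points $P_i$, $Q_j$. Let $L$ be the $\F_{121}$-linear space consisting of zero and the rational functions $f$ on $X$ with $\operatorname{div}f+D\geqslant0$. Since $\deg D=s$, a non-zero $f\in L$ vanishes at no more than $s$ of the points $P_i$, $Q_j$.

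For every $D_S$ equivalent to $D$, we choose $f_S\in L$ with $\operatorname{div}f_S=D_S-D$. Among the points $P_i$, $Q_j$, this function vanishes exactly at the $P_i$ with $i\in S$. In particular, the functions $f_S$ are distinct. By the pigeonhole principle, at least
$$M=\binom{2s}{s}\,12^{-2g}\,121^{-\ell}$$
of them have the same vector $z\neq0$ of values at $Q_1,\ldots,Q_\ell$. As $2\log_212<7.17$ and $\log_2121<6.92$, we have
$$\log_2M\geqslant2s-1.456s-0.142s-O(\log s)\geqslant0.401s$$
for large $s$. We define $A$ and $B$ as the sets of all $f\in L$ whose vector of values at $Q_1,\ldots,Q_\ell$ is $0$ and $z$, respectively. Let $\sigma$ be a bijection from $\F_{121}$ to the vertices of a regular simplex in $\R^{120}$ with edge length $1/\sqrt{s}$. We set
$$y_f=\bigl(\sigma(f(P_1)),\ldots,\sigma(f(P_{2s}))\bigr)\in\R^{240s},$$
so $s|y_u-y_v|^2$ is the number of points $P_i$ at which $u-v$ does not vanish.

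If $u\neq v$ are both in $A$ or both in $B$, then $u-v$ vanishes at every $Q_j$, and hence at no more than $s-\ell$ of the points $P_i$. Thus $|y_u-y_v|^2\geqslant(s+\ell)/s\geqslant50/49$. If $a\in A$ and $b\in B$, then $b-a\neq0$, so $|y_a-y_b|^2\geqslant1$. We conclude that these points form a pattern with $\rho_v=1/2$. Finally, $|y_a-y_b|=1$ if $b-a$ is one of the functions $f_S$. For each of the at least $M$ functions $f_S$ lying in $B$, a vertex $a\in A$ is adjacent to $a+f_S$, and a vertex $b\in B$ is adjacent to $b-f_S$.
\end{proof}

It remains to combine this pattern with the lifting of Section~1.

\begin{proof}[Proof of Theorem~\ref{threxp}.]
We take $s=\lfloor(d-3)/240\rfloor$ and let $G$ be the graph of the pattern in Lemma~\ref{lemcode}. Its minimum degree is at least $2^{0.401s}$, which exceeds $2^{d/600}$ for large $d$. If $r_v\in[1,1.01]$, then the numbers $r_v/2$ satisfy the assumptions of Lemma~\ref{lemlift} because $1.01^2<50/49$. We get a packing in $\R^{240s+3}$ with radii $r_v/2$ and contact graph $G$. We regard its centers as points of $\R^d$ and scale it by two. The lower bound on $\gamma_d$ follows by choosing algebraically independent $r_v$, and the upper bound is the bound on $k_d$ quoted in the introduction.
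\end{proof}

\begin{proof}[Proof of Corollary~\ref{corrand}.]
Let $N$ be the number of vertices of the graph in Theorem~\ref{threxp}. We split $(0,\infty)$ into the intervals $[1.01^i,1.01^{i+1})$, and we divide those of $r_1,\ldots,r_n$ that lie in one interval into groups of size $N$ and a remainder of size less than $N$. Each group is packed by a scaled copy of Theorem~\ref{threxp}, and these packings and the remaining balls are placed far from each other. For any $\varepsilon>0$, some finite number $J$ of the intervals have total probability at least $1-\varepsilon$. By the strong law of large numbers, the number of remaining balls is almost surely at most $JN+(\varepsilon+o(1))n$, and $\varepsilon$ is arbitrary.
\end{proof}


\end{document}
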